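\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Zp}{{\mathbb Z_p}}
\newcommand{\Fp}{{\mathbb F_p}}
\newcommand{\MH}{\mathfrak M_H(G)}
\newcommand{\cS}{\mathcal S}
\newcommand{\tS}{\widetilde S}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sha}{Sha}

\begin{document}

\title[The $\MH$ conjecture over function fields]{On the $\MH$ conjecture and the $\mu$-invariant for abelian varieties over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

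\begin{abstract}
Let $A$ be an ordinary abelian variety over a function field of characteristic $p$. We prove that over every sufficiently large admissible $p$-adic Lie extension its dual Selmer group is torsion, and that the $\mu$-invariant is the height of $A$ minus the least height in its isogeny class. We deduce that the $\MH$ conjecture for $A$ is equivalent to the $\mu=0$ hypothesis under which Trihan and Vauclair proved the non commutative main conjecture. In particular the conjecture, proposed in characteristic $p$ by Ochiai and Trihan, is false. A second argument gives counterexamples with good reduction and no ramification at all.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of the main theorem}

Let $C$ be a proper smooth geometrically connected curve over a finite field $k$ of characteristic $p$, with function field $K$. Let $A/K$ be an abelian variety with dual $A^t$. For a separable extension $L/K$ we write $X(A/L)$ for the Pontrjagin dual of $\Sel_{p^\infty}(A/L)$. Let $K_{ar}=\bigcup_m Kk_m$ be the constant $\Zp$-extension.

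We call a Galois extension $K_\infty/K$ \emph{admissible} if it contains $K_{ar}$, if its group $G$ is a torsion free pro-$p$ $p$-adic Lie group, and if it is unramified outside a finite set of places of good ordinary reduction. Put $H=\Gal(K_\infty/K_{ar})$ and $\Lambda(G)=\Zp[[G]]$. A finitely generated $\Lambda(G)$-module $X$, with $p$-power torsion submodule $X(p)$, belongs to $\MH$ if $X/X(p)$ is finitely generated over $\Lambda(H)$. The main conjecture in the form of \cite{CFKSV} can only be stated once one knows that
\begin{equation}\label{MHG}
X(A/K_\infty)\in\MH .
\end{equation}
Ochiai and Trihan conjectured that this always holds (\cite{OT}, Conj. 1.6). Trihan and Vauclair \cite{TV} prove the main conjecture for semistable $A$ and unramified $K_\infty/K$. They obtain (\ref{MHG}) from the following hypothesis.

\smallskip
\noindent$(\dagger)$ \emph{For some $A'$ isogenous to $A$ over $K$, the module $X(A'/K_{ar})$ is finitely generated over $\Zp$.}
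\smallskip

This is the analogue for $K_{ar}$ of Greenberg's $\mu=0$ conjecture (\cite{Gr}, Conj. 1.11), and it can fail, as the computations of \cite{LLSTT} show. Two questions arise. Can (\ref{MHG}) be proved without $(\dagger)$? Is there a form of Greenberg's conjecture which is always true? We answer both for \emph{ordinary} abelian varieties, that is, those having a place of good ordinary reduction. There is no condition on $p$, on the dimension or on the bad reduction.

Let $\mathcal A/C$ be the N\'eron model. The \emph{height} $h(A)$ is the degree of $\det \mathrm{Lie}(\mathcal A)^\vee$, a place $w$ being given the degree $[k_w:\Fp]$. It is a non negative integer \cite{MB}. Let $h_{min}(A)$ be its least value on the $K$-isogeny class of $A$. With $\Omega=\Fp[[G]]$, the $\mu$-invariant of a $\Lambda(G)$-module is
$$\mu_G(X)=\sum_{i\ge0}\rank_\Omega\, p^iX(p)/p^{i+1}X(p).$$

\begin{thm}\label{main}
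Let $v$ be a place of good ordinary reduction of $A$. There is a finite Galois $p$-extension $K_1/K$, unramified outside $v$, such that the following holds for every admissible $K_\infty$ containing $K_1$.

$(i)$ $X(A/K_\infty)$ is a torsion $\Lambda(G)$-module and
$$\mu_G\big(X(A/K_\infty)\big)=h(A)-h_{min}(A).$$

$(ii)$ $X(A/K_\infty)$ belongs to $\MH$ if and only if $A$ satisfies $(\dagger)$.

\noindent Admissible extensions containing $K_1$ and unramified outside $v$ exist.
\end{thm}

Part $(ii)$ answers the first question and part $(i)$ the second. The latter also has a consequence in one variable.

\begin{cor}\label{cor}
Let $A$ be ordinary.

$(i)$ Property (\ref{MHG}) holds for all admissible $K_\infty/K$ if and only if $(\dagger)$ holds.

$(ii)$ There are an abelian variety $A_0$ isogenous to $A$ over $K$ and a $\Zp$-extension $L/K_1$, unramified outside $v$, such that $X(A_0/L)$ is finitely generated over $\Zp$.
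\end{cor}

\begin{thm}\label{examples}
Property (\ref{MHG}) fails in each of the following situations.

$(i)$ $p$ is odd, $K=\mathbb F_{p^2}(t)$, $A$ is the semistable elliptic curve $y^2=x(x+1)(x+t^{p+1})$, and $K_\infty$ is any admissible extension containing $K_1$.

$(ii)$ $p$ is arbitrary, the Jacobian of $C$ is absolutely simple, not ordinary and of positive $p$-rank, $k$ is large enough, $A$ is a constant supersingular elliptic curve, and $K_\infty/K$ is a suitable everywhere unramified admissible extension.
\end{thm}

Curves as in $(ii)$ exist for every $p$ (\cite{AP}, Appl. 5.7). That example meets every assumption of the main theorem of \cite{TV} except $\mu=0$, so this assumption cannot be removed from their statement.

Let us compare with earlier work. That $\mu=0$ implies (\ref{MHG}) goes back to \cite{OT}, Thm. 1.9. For Selmer groups at a prime different from the characteristic, the $\MH$ conjecture is a theorem of Witte and of Deng, Kezuka, Li and Lim (see \cite{DKLL}). In characteristic $p$, the $\mu$-invariant over $K_{ar}$ is computed in \cite{LLSTT}. Its variation is studied in \cite{GRS} under isogeny and in \cite{TTT1} under finite $p$-extensions. The recent commutative main conjecture of \cite{TTT2} is still subject to a hypothesis on $\mu$. Our method says nothing about number fields, and we do not determine $\mu_G$ for the admissible extensions which do not contain $K_1$.

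\subsection{Outline of the paper}

Section 2. We prove a version of Cassels' isogeny formula \cite{Ca} and a descent statement with uniform error terms. We then show that $X(A/K_\infty)(p)$ is finite if $X(A^t/K_\infty)/p$ is torsion over $\Omega$. This use of the Cassels--Tate pairing is in the spirit of \cite{HM}.

Section 3. For a subgroup scheme $\Phi\subset A[p]$ we define a rigidified Selmer group, modelled on the extended Selmer groups of \cite{Ne}. Each Artin--Schreier character ramified above $v$ gives a pairing between this group and the dual Selmer group. It is a mod $p$ version of the $p$-adic height pairing, viewed as a Bockstein map as in \emph{loc. cit}. The main new point is Prop. \ref{key}: the classes which pair trivially with a given non zero dual class, for all characters, essentially come from a proper subgroup of $\Phi$.

Section 4. We use these pairings to lower the Selmer rank, relative to the degree, by extensions of degree $p$. The strategy resembles that of \cite{MR}, but we keep the ramified place fixed and vary the conductor. The only obstruction turns out to be an isogeny which lowers the height.

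Section 5. The $\Omega$-rank of $X/p$ is an integer, so it vanishes as soon as the relative Selmer rank drops below $1$ in one finite layer. This gives Thm. \ref{main}. The unramified counterexample uses Raynaud's theta divisor in place of Sections 3 and 4.

\section{Selmer groups along a tower}

\subsection{Preliminaries}\label{prelim}

Cohomology of group schemes is flat cohomology, and $g=\dim A$. We put $\ell(S)=\log_p\#S$ for a finite $p$-group $S$. For a $p$-primary abelian group we put $\rk S=\dim_\Fp S[p]$; this does not increase on passing to subquotients.

We let $\Sigma$ be the finite set formed by the bad places of $A$ and the places at which the extensions under consideration are allowed to ramify. For $F/K$ finite, $C_F$ is the curve of $F$ and $s_F$ is one plus the number of places of $F$ above $\Sigma$. Constants implied in $O(\ )$ never depend on $F$. Note that $s_F$ is bounded along a constant tower. Hence $s_F=o([F:K])$ when $F$ exhausts an extension containing $K_{ar}$.

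We abbreviate $\Sel_{p^\infty}(A/F)$ to $\cS(A/F)$. Let $\varphi:A\to B$ be an isogeny of $p$-power degree with kernel $\Phi$. The dual $\varphi^t$ has as kernel the Cartier dual $\Phi^D$. The group $\Sel_\varphi(F)\subset H^1(F,\Phi)$ is defined by the local \emph{Kummer images} $B(F_w)/\varphi A(F_w)$. It surjects onto $\cS(A/F)[\varphi]$ with a kernel of bounded order. We use the following known results.

\smallskip
(a) The Kummer images of $\varphi$ and $\varphi^t$ are exact annihilators under local duality (\cite{Mi}, III.6.10, III.7.8). The order of $H^1(F_w^{ur}/F_w,A)$ is the Tamagawa number $c_w(A)$ (\cite{Mi}, I.3.8), which stays bounded in unramified extensions. At a good place the Kummer image is $H^1(O_w,\Phi)$. If $U\subset C_F$ is an open set of good reduction, $H^1(U,\Phi)$ is the group of classes over $F$ which lie in $H^1(O_w,\Phi)$ for all $w\in U$ \cite{Ce}.

(b) For $\Phi$ finite flat over $U$, the groups $H^2_c(U,\Phi)$ and $H^1(U,\Phi^D)$ are dual \cite{DH}.

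(c) Let $\Sha(A/F)$ be the $p$-primary Tate--Shafarevich group and $\overline{\Sha}(A/F)$ its finite quotient by the divisible part. The Cassels--Tate pairing is a perfect duality between $\overline{\Sha}(A/F)$ and $\overline{\Sha}(A^t/F)$, functorial in $A$ \cite{GA}. Applying it to Weil restrictions makes restriction and corestriction adjoint.

(d) $h(A)=h(A^t)$ (\cite{OS}, Thm. 5.15, and \cite{Su}).
\smallskip

We write $\Phi^0$ and $\Phi^{et}$ for the connected part and the \'etale quotient of $\Phi$. If $A$ is ordinary, $\Phi^0$ is of multiplicative type.

\begin{lem}\label{local}
Let $\Phi\subset A[p]$ and let $w$ be a place of good ordinary reduction. Let $H^1_{ord}(F_w,\Phi)$ be the image of $H^1(F_w,\Phi^0)$. Its intersection with the Kummer image has codimension at most $g$ in both groups. The Kummer image maps to unramified classes in $H^1(F_w,\Phi^{et})$.
\end{lem}
\begin{proof}
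Over $O_w$ the closure of $\Phi$ is an extension of an \'etale group by a group of multiplicative type. Both groups contain the image of $H^1(O_w,\Phi^0)$. Now $H^1(O_w,\Phi^{et})$ consists of the unramified classes and has dimension at most $g$. Moreover the valuation embeds $H^1(F_w,\Phi^0)/H^1(O_w,\Phi^0)$ into $\Hom_{F_w^{ur}}(\mu_p,\Phi^0)$.
\end{proof}

\subsection{Isogenies}

\begin{prop}\label{cassels}
Assume that $A$ is ordinary. For $F/K$ finite separable and unramified at the bad places,
$$\ell(\Sel_\varphi(F))-\ell(\Sel_{\varphi^t}(F))=[F:K]\,\big(h(A)-h(B)\big)+O(s_F).$$
\end{prop}
\begin{proof}
Let $t(\varphi)$ be the left hand side plus $\ell(\Phi^D(F))-\ell(\Phi(F))$. Write $z(f)=\ell(\ker f)-\ell(\mathrm{coker}\, f)$. Denote by $MW$ the Mordell--Weil groups and by $Div$ the divisible parts of $\Sha$. By (c),
$$t(\varphi)=z(\varphi^t|MW)-z(\varphi|MW)+z(\varphi|Div)-z(\varphi^t|Div)+z(\varphi|\overline{\Sha}).$$
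Thus $t$ is additive under composition, and $t(\varphi^t)=-t(\varphi)$. Since $\varphi$ is composed of an \'etale isogeny and the dual of one, (d) reduces us to the case where $\Phi$ is \'etale.

Choose a non empty finite set $T$ such that $A$ has good reduction and $\Phi$ is \'etale over $U=C_F-T$. The Kummer images $L_w$ are finite. By (a) and (b) there is an exact sequence
\begin{multline*}
0\to\Phi(F)\to\bigoplus_{w\in T}\Phi(F_w)\to H^1_c(U,\Phi)\to\Sel_\varphi(F)\\
\to\bigoplus_{w\in T}L_w\to H^2_c(U,\Phi)\to\Sel_{\varphi^t}(F)^\vee\to0 .
\end{multline*}
The geometric compactly supported cohomology of the \'etale $p$-group $\Phi$ is finite and concentrated in degree $1$. Hence $H^1_c(U,\Phi)$ and $H^2_c(U,\Phi)$ have the same order, and
$$t(\varphi)=\sum_{w\in T}\big(\ell(L_w)-\ell(\Phi(F_w))\big).$$
Compare the Haar measures on $A(F_w)$ and $B(F_w)$ given by N\'eron differentials. The term at $w$ is found to be $\log_p(c_w(B)/c_w(A))$ plus the value of $\ell$ on the cokernel of $\mathrm{Lie}(\varphi)$ over $O_w$. The first contributions add up to $O(s_F)$. The second add up to $[F:K](h(A)-h(B))$, because the N\'eron models commute with the base change to $F$.
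\end{proof}

\subsection{Descent}

In the rest of this section $A$ is arbitrary, $K_\infty/K$ is admissible and $X=X(A/K_\infty)$. The ring $\Omega$ is a Noetherian domain (\cite{AB}, Thm. C), so that $\Omega$-ranks are integers.

\begin{prop}\label{control}
Let $G'\subset G$ be a closed subgroup with fixed field $F$. The kernel of $\cS(A/F)\to\cS(A/K_\infty)^{G'}$ has $\rk=O(1)$. If $F/K$ is finite, the cokernel has $\rk=O(s_F)$.
\end{prop}
\begin{proof}
Every closed subgroup of $G$ has a uniform normal subgroup of bounded index (\cite{DDMS}, Thm. 3.10 and 4.5). So $\dim H^i(G',\Fp)$ is bounded for $i\le2$, and so is $\rk H^i(G',A(K_\infty)[p^\infty])$. By inflation-restriction and the snake lemma it remains to bound the groups
$$J_w=\ker\big(H^1(F_w,A)\to H^1(K_{\infty,w},A)\big)[p].$$
If $w$ is unramified in $K_\infty$, then by (a) $J_w$ is bounded, and it vanishes if $w$ is good. Otherwise $w$ is good ordinary. Let $\tilde J_w\subset H^1(F_w,A[p])$ be the inverse image of $J_w$. By Lem. \ref{local}, applied to the finite layers, the image of $\tilde J_w$ in $H^1(F_w,A[p]^{et})$ is inflated from $\Gal(K_{\infty,w}F_w^{ur}/F_w)$. This group has a bounded number of generators, so the image is bounded. The kernel lies in $H^1_{ord}$, whose image in $H^1(F_w,A)$ has dimension at most $g$.
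\end{proof}

\begin{cor}\label{nakayama}
$(i)$ $X$ is finitely generated over $\Lambda(G)$. It is finitely generated over $\Lambda(H)$ if and only if $X(A/K_{ar})$ is finitely generated over $\Zp$.

$(ii)$ For every finite subextension $F$,
$$[F:K]\cdot\rank_\Omega X/p\le\ell(\Sel_p(A/F))+O(s_F).$$
\end{cor}
\begin{proof}
For $(i)$, use Prop. \ref{control} for $F=K$ and in the limit over $F=Kk_m$, and apply Nakayama's lemma. In $(ii)$ the left hand side is the rank of $X/p$ over $\Fp[[G']]$, where $G'=\Gal(K_\infty/F)$. It is at most $\dim(X/p)_{G'}=\rk\cS(A/K_\infty)^{G'}$.
\end{proof}

\begin{prop}\label{finite}
Assume that $X(A^t/K_\infty)/p$ is torsion over $\Omega$. Then $X(p)$ is finite. Consequently $X\in\MH$ if and only if $X(A/K_{ar})$ is finitely generated over $\Zp$.
\end{prop}
\begin{proof}
Let $F$ run through the finite Galois subextensions. We have $\cS(A/F)/p=\overline{\Sha}(A/F)/p$. By (c), with corestrictions as transition maps,
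$$X[p]=\varprojlim_F\,(\cS(A/F)/p)^\vee=\varprojlim_F\overline{\Sha}(A^t/F)[p].$$
The divisible part of $\cS(A^t/F)$ is a direct summand, so the finite group $\cS(A^t/F)[p]$ surjects onto $\overline{\Sha}(A^t/F)[p]$. Thus $X[p]$ is a quotient of $Q=\varprojlim\cS(A^t/F)[p]$. Restriction maps $Q$ to the limit under norms
$$\varprojlim_F\cS(A^t/K_\infty)[p]^{\Gal(K_\infty/F)}=\Hom_\Omega\big(X(A^t/K_\infty)/p,\Omega\big)=0 .$$
Therefore $Q$ is a projective limit of groups of bounded order, by Prop. \ref{control}. So $X[p]$ is finite. Since $X(p)$ is killed by a power of $p$, it is finite too. The last assertion follows from Cor. \ref{nakayama} $(i)$.
\end{proof}

\section{A height pairing modulo $p$}

In Sections 3 and 4 we fix a place $v$ of good ordinary reduction. Let $K^v\supset K_{ar}$ be the maximal pro-$p$ extension of $K$ unramified outside $v$, inside a separable closure $K^s$. We write $G_F=\Gal(K^s/F)$, and $G_w\subset G_F$ for a decomposition group. The differential on cochains is denoted $\partial$.

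\subsection{Ordinary group schemes}\label{complex}

We recall the description of flat cohomology by two-term complexes (compare \cite{AM}). Let $\nu=H^1(K^s,\mu_p)=K^{s\times}/p$. Through $d\log$ it is a subgroup of $\Omega^1_{K^s}$. For a subgroup scheme $\Phi\subset A[p]$ over $F$ put
$$M=\Phi^{et}(K^s),\qquad M'=\Hom_{K^s}(\mu_p,\Phi^0),\qquad \cK(\Phi)=[M\xrightarrow{\ \kappa\ }M'\otimes\nu].$$
Here $\kappa$ is the connecting map, and the complex is placed in degrees $0$ and $1$.

The derived direct images of $\Phi^{et}$ and $\Phi^0$ on the \'etale site of $F$ are $M$ and $M'\otimes\nu[-1]$. In the filtered derived category, the objects whose $i$-th graded piece sits in degree $i$ form a category equivalent to that of complexes (\cite{BBD}, 3.1.8). This has two consequences.

First, $\cK(\Phi)$ functorially represents the direct image of $\Phi$. So $H^1(F,\Phi)$ is the group of cocycles
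$$x=(\beta,\omega),\qquad \beta\in Z^1(G_F,M),\quad\omega\in M'\otimes\nu,\quad\sigma\omega-\omega=\kappa\beta(\sigma),$$
modulo the pairs $(\partial m,\kappa m)$ with $m\in M$.

Second, the Cartier pairing is trivial on $\Phi^0\times(\Phi^D)^0$, so it is given by a map of complexes $\cK(\Phi)\otimes\cK(\Phi^D)\to\nu[-1]$. Here $\cK(\Phi^D)=[M'^\vee\to M^\vee\otimes\nu]$. The cup product of two cochains $x=(\beta,\omega)$ and $y=(\beta',\omega')$ of total degree $1$ is thus the function
\begin{equation}\label{cup}
(x\cup y)(\sigma)=\pm\langle\beta(\sigma),\sigma\omega'\rangle\pm\langle\omega,\beta'(\sigma)\rangle\in\nu .
\end{equation}
The signs will play no role.

\begin{lem}\label{sub}
The subgroup schemes of $\Phi$ over $F$ correspond bijectively to the pairs of $G_F$-stable subspaces $M_1\subset M$, $M_1'\subset M'$ with $\kappa M_1\subset M_1'\otimes\nu$.
\end{lem}
\begin{proof}
The subspace $M'_1$ defines a subgroup $\Psi^0\subset\Phi^0$. The inverse image of $M_1$ in $\Phi/\Psi^0$ is an extension of $M_1$ by $\Phi^0/\Psi^0$. It splits over $K^s$ exactly when $\kappa M_1\subset M'_1\otimes\nu$. A splitting is unique, hence defined over $F$. Its inverse image in $\Phi$ is the required subgroup.
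\end{proof}

In particular $A[p]$ has finitely many subgroup schemes over $K^v$. We fix a finite Galois extension $K_0/K$ inside $K^v$ over which they are all defined. Let $\mathcal F$ be the directed set of finite extensions of $K_0$ in $K^v$. From now on $\Phi\subset A[p]$ is defined over $K_0$, $\varphi$ is the isogeny $A\to A/\Phi$, and $F\in\mathcal F$.

\subsection{Rigidified Selmer groups}

\begin{defn}
Let $N$ be a finite $\Fp[\Gal(K^v/F)]$-module. Consider the triples $(\beta,\omega,(m_w)_{w|v})$ such that:

- $(\beta,\omega)$ is a $1$-cocycle of $G_F$ with values in $\cK(\Phi)\otimes N$;

- for $w|v$, $m_w\in M\otimes N$ and $\beta|_{G_w}=\partial m_w$;

- for $w\nmid v$, the class of $(\beta,\omega)$ vanishes in $H^1(F_w^{ur},A)[p]\otimes N$.

\noindent We let $\tS(\Phi/F,N)$ be the group of such triples modulo those of the form $(\partial m,\kappa m,(m)_{w|v})$. We omit $N$ if $N=\Fp$.
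\end{defn}

Fix a place $w_0|v$ of $F$ and put $D=G_{w_0}$. Each class has a unique representative with $m_{w_0}=0$, which we call \emph{normalized}. It satisfies $\beta|_D=0$. Normalized representatives show that $\tS(\Phi/F,N)$ is left exact in $N$, and that $\tS(\Psi/F)\subset\tS(\Phi/F)$ for $\Psi\subset\Phi$.

Shapiro's lemma, applied to $G_F$ and to the decomposition groups, gives $\tS(\Phi/F')=\tS(\Phi/F,\Fp[G_F/G_{F'}])$ for $F'\supset F$ in $\mathcal F$. All composition factors of this permutation module are trivial, whence
\begin{equation}\label{monotone}
\dim\tS(\Phi/F')\le[F':F]\,\dim\tS(\Phi/F).
\end{equation}

Put $\mathcal L_w=H^1_{ord}(F_w,\Phi)$ for $w|v$. For $w\nmid v$ let $\mathcal L_w$ be the kernel of $H^1(F_w,\Phi)\to H^1(F_w^{ur},A)$. We set
$$V=\tS(\Phi/F),\qquad W=\{y\in\Sel_{\varphi^t}(F):\ y\perp\mathcal L_w\text{ for all }w\}.$$

\begin{lem}\label{compare}
We have
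$$\dim V=\ell(\Sel_\varphi(F))+O(s_F),\qquad \dim W=\ell(\Sel_{\varphi^t}(F))+O(s_F).$$
\end{lem}
\begin{proof}
The map $V\to H^1(F,\Phi)$ has a kernel of dimension at most $gs_F$. Its image is the Selmer group defined by the $\mathcal L_w$. Outside $\Sigma$, $\mathcal L_w$ is the Kummer image. Above $\Sigma$ the intersection of these two groups has bounded codimension in each, by \ref{prelim} (a) and Lem. \ref{local}. This gives the first formula. It also gives the second, since the Kummer images of $\varphi$ and $\varphi^t$ are orthogonal.
\end{proof}

\subsection{The pairing}

We represent the elements $x=(\beta,\omega,(m_w))$ of $V$ by normalized triples. By local duality at $w_0$, an element of $W$ has trivial image in $H^1(D,M'^\vee)$. So it has a representative $y=(\beta',\omega')$ with $\beta'|_D=0$. We choose these representatives linearly.

Choose a finite set $T$ of places of $F$, containing those above $\Sigma$, such that $A$ has ordinary reduction on $U=C_F-T$ and $\Pic(U)=0$. Let $\tilde U$ be the universal \'etale cover of $U$ and $\pi$ its group. Let $\nu_U=H^1(\tilde U,\mu_p)\subset\nu$. It consists of the classes of functions on $\tilde U$ whose divisor is divisible by $p$.

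At a place of $U$, the local condition on a cocycle $(\beta,\omega)$ says that $\beta$ vanishes on inertia and that $\omega$ has valuation $0$ modulo $p$. Hence all the cocycles occurring in $\tS(\Phi/F,N)$ or $W$ are cocycles of $\pi$, with $\nu_U$ in place of $\nu$. Since $\mu_p(\tilde U)=0$, the Hochschild--Serre spectral sequence gives an injection
$$H^1(\pi,\nu_U)\hookrightarrow H^2(U,\mu_p)=\mathrm{Br}(U)[p].$$

For $x\in V$ and $y\in W$, all local invariants of $x\cup y$ vanish. Therefore
$$x\cup y=\partial z\qquad\text{for some } z\in\nu_U .$$
By (\ref{cup}) the cochain $x\cup y$ vanishes on $D$. So $z$ is fixed by $D$ and may be viewed as a logarithmic differential of $F_{w_0}$.

Let $\mathcal H\subset F$ be the space of functions which are regular outside $w_0$ and vanish on $T-\{w_0\}$. For $a\in\mathcal H$ we put
$$B_a(x,y)=\mathrm{Tr}_{k_{w_0}/\Fp}\,\mathrm{Res}_{w_0}(az).$$
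The element $z$ is unique up to a differential on $C_F$ with at most simple poles, all in $T$. By the residue theorem $B_a(x,y)$ is well defined. It is $\Fp$-linear in $a$, $x$ and $y$.

Let $\eta_a:\Gal(K^v/F)\to\Fp$ be the Artin--Schreier character of $a$. It is trivial on $G_w$ for $w\in T-\{w_0\}$. Let $N_a=\Fp[\epsilon]/(\epsilon^2)$, with $\sigma$ acting as $1+\eta_a(\sigma)\epsilon$.

\begin{lem}\label{reciprocity}
If $x$ lies in the image of $\tS(\Phi/F,N_a)\to V$, then $B_a(x,y)=0$ for all $y\in W$.
\end{lem}
\begin{proof}
Write the cocycle of a normalized lift as $x+\epsilon x_1$, with $x_1=(\beta_1,\omega_1)$. Then $\beta_1|_D=0$ and $\partial x_1=-\eta_a\cup x$. Thus
$$c=x_1\cup y-\eta_a\cup z$$
is a cocycle, and defines a class in $\mathrm{Br}(U)$. Let $w\in T-\{w_0\}$. As $\eta_a$ vanishes on $G_w$, the restriction of $x_1$ to $G_w$ is a cocycle whose class lies in $\mathcal L_w$. So the invariant of $c$ at $w$ is zero. By the reciprocity law its invariant at $w_0$ is zero too. On $D$ we have $x_1\cup y=0$ by (\ref{cup}). Finally the invariant of $\eta_a\cup z$ at $w_0$ is $\pm B_a(x,y)$, by Schmid's formula (\cite{Se}, XIV, \S5).
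\end{proof}

\subsection{Non degeneracy}

For $y\in W$ put
$$V_y=\{x\in V:\ B_a(x,y)=0\text{ for all }a\in\mathcal H\}.$$

\begin{prop}\label{key}
If $y\ne0$, there is a subgroup scheme $\Psi\subsetneq\Phi$ over $K_0$ such that
$$\dim V_y\le\dim\tS(\Psi/F)+g^2+gs_F .$$
\end{prop}
\begin{proof}
Let $x\in V_y$. By Serre duality, a differential of $F_{w_0}$ which is orthogonal to $\mathcal H$ is the expansion of an element of $\Omega^1_F$. So $z\in\Omega^1_F$, and $z$ is fixed by the whole of $G_F$. Hence $x\cup y$ vanishes \emph{as a cochain}:
\begin{equation}\label{vanish}
\langle\beta(\sigma),\sigma\omega'\rangle=\pm\langle\omega,\beta'(\sigma)\rangle\qquad\text{for all }\sigma\in G_F .
\end{equation}
Let $V'\subset V_y$ be the subspace on which all the $m_w$ vanish. Its codimension is at most $gs_F$. We distinguish two cases.

\emph{Case 1: $\beta'=0$.} Then $\omega'$ is non zero and $G_F$-invariant. So $M_1=\{m:\langle m,\omega'\rangle=0\}$ is a proper stable subspace of $M$. By (\ref{vanish}), $\beta$ takes its values in $M_1$. Thus $V'\subset\tS(\Psi/F)$, where $\Psi$ is attached to $(M_1,M')$ by Lem. \ref{sub}.

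\emph{Case 2: $\beta'\neq0$.} The values of the cocycle $\beta'$ span a non zero stable subspace of $M'^\vee$. Let $M_1'\subsetneq M'$ be its orthogonal, and put $M_1=\kappa^{-1}(M_1'\otimes\nu)$. Choose $\sigma_1,\dots,\sigma_j$, with $j\le g$, such that the $\beta'(\sigma_i)$ span this subspace. The conditions $\beta(\sigma_i)=0$ define a subspace $V''\subset V'$ of codimension at most $g^2$. For $x\in V''$, (\ref{vanish}) gives $\omega\in M'_1\otimes\nu$. The relation $\kappa\beta(\sigma)=\sigma\omega-\omega$ then shows that $\beta$ takes its values in $M_1$. Thus $V''\subset\tS(\Psi/F)$, where $\Psi$ is attached to $(M_1,M'_1)$.

In both cases $\Psi$ is a proper subgroup defined over $F$, hence over $K_0$.
\end{proof}

\section{Relative Selmer ranks}

By (\ref{monotone}) the limit
$$\rho(\Phi)=\lim_{F\in\mathcal F}\frac{\dim\tS(\Phi/F)}{[F:K]}$$
exists and is equal to the infimum. By Lem. \ref{compare} it is also the limit of $\ell(\Sel_\varphi(F))/[F:K]$. By Prop. \ref{cassels} over $K_0$, the limit
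$$\rho^*(\Phi)=\lim_{F\in\mathcal F}\frac{\ell(\Sel_{\varphi^t}(F))}{[F:K]}$$
exists as well. If $\Phi$ is defined over $K$, then
\begin{equation}\label{euler}
\rho(\Phi)-\rho^*(\Phi)=h(A)-h(A/\Phi).
\end{equation}

\begin{prop}\label{minimal}
Assume that $\rho(\Phi)>0$, and that $\rho(\Psi)=0$ for all $\Psi\subsetneq\Phi$ over $K_0$. Then $\rho^*(\Phi)=0$.
\end{prop}
\begin{proof}
Suppose that $\delta=\min(\rho(\Phi),\rho^*(\Phi))$ is positive. Let $F$ run through $\mathcal F$ and put $n=[F:K]$. We have $\dim V=\rho(\Phi)n+o(n)$ and $\dim W=\rho^*(\Phi)n+o(n)$. There are finitely many $\Psi$, so Prop. \ref{key} gives $\max_{y\neq0}\dim V_y=o(n)$. Hence
$$r:=\min\big(\dim W,\ \dim V-\max_{y\ne0}\dim V_y\big)=\delta n+o(n).$$

Choose a subspace $W_1\subset W$ of dimension $r$. The forms $B_a$ make up a finite vector space $\mathcal B$. For $y\neq0$ the linear map $\mathcal B\to V^\vee$, $B\mapsto B(-,y)$, has rank $\dim V-\dim V_y\ge r$. So its kernel has at most $p^{-r}\#\mathcal B$ elements. As $W_1$ has only $p^r-1$ non zero elements, these kernels do not cover $\mathcal B$. We thus find $a\in\mathcal H$ such that $y\mapsto B_a(-,y)$ is injective on $W_1$.

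By Lem. \ref{reciprocity} the image of $\tS(\Phi/F,N_a)$ in $V$ has codimension at least $r$. For large $F$ we have $r>0$, so $N_a$ is not split and $\eta_a$ defines a cyclic extension $F'/F$ of degree $p$ in $\mathcal F$. The module $\Fp[\Gal(F'/F)]$ contains $N_a$, and the quotient has $p-2$ trivial composition factors. By left exactness,
$$\dim\tS(\Phi/F')\le(2\dim V-r)+(p-2)\dim V=p\dim V-r .$$
The left hand side is at least $pn\,\rho(\Phi)$. Dividing by $pn$ and passing to the limit gives $\rho(\Phi)\le\rho(\Phi)-\delta/p$, a contradiction.
\end{proof}

\begin{thm}\label{zero}
If $h(A)=h_{min}(A)$, then $\rho(A[p])=0$.
\end{thm}
\begin{proof}
Otherwise there is a subgroup $\Psi\subset A[p]$ over $K_0$ which is minimal with $\rho(\Psi)>0$. Its conjugates $\Psi_i$ under $\Gal(K_0/K)$ have the same property. So $\rho^*(\Psi_i)=0$ by Prop. \ref{minimal}. Their sum $\Phi$ is defined over $K$, and $\rho(\Phi)\ge\rho(\Psi)>0$.

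Let $\psi_i$ be the isogeny with kernel $\Psi_i$. Since $\varphi$ factors through each $\psi_i$, the injection $\Phi^D\to\bigoplus\Psi_i^D$ induces a map $\Sel_{\varphi^t}(F)\to\bigoplus\Sel_{\psi_i^t}(F)$. Its kernel has bounded order. Therefore $\rho^*(\Phi)=0$, and (\ref{euler}) gives $h(A/\Phi)<h(A)$. This contradicts the assumption.
\end{proof}

\section{The $\MH$ conjecture}

\subsection{Proof of Thm. \ref{main}}\label{proofmain}

An isogeny of degree prime to $p$ preserves the height. So there is an isogeny $\psi:A\to A_0$ of degree $p^e$ with $h(A_0)=h_{min}(A)$. By \ref{prelim} (d), $A_0^t$ also has minimal height. By Thm. \ref{zero} there is a finite Galois extension $K_1/K$ inside $K^v$ such that
$$\dim\tS(A_0[p]/K_1)<[K_1:K],\qquad\dim\tS(A^t_0[p]/K_1)<[K_1:K].$$
Let $K_\infty\supset K_1$ be admissible.

\smallskip
\emph{Step 1. The modules $X(A_0/K_\infty)/p$ and $X(A_0^t/K_\infty)/p$ are torsion over $\Omega$.}

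Take $F=K_1k_m$ and let $m\to\infty$, so that $s_F$ is bounded. By (\ref{monotone}) and Lem. \ref{compare},
$$\ell(\Sel_p(A_0/F))\le[F:K]\Big(1-\frac1{[K_1:K]}\Big)+O(1).$$
By Cor. \ref{nakayama} $(ii)$ the rank of $X(A_0/K_\infty)/p$ is less than $1$. Being an integer, it is zero. The same argument applies to $A_0^t$.

\smallskip
\emph{Step 2. Proof of $(i)$.}

By Step 1, $X(A_0/K_\infty)$ is torsion over $\Lambda(G)$ with $\mu_G=0$. Let $Z$ be the dual of $\cS(A/K_\infty)[\psi]$. It is killed by $p^e$, and the sequence
$$X(A_0/K_\infty)\to X(A/K_\infty)\to Z\to0$$
is exact. So $X(A/K_\infty)$ is torsion. Since $\mu_G$ is additive on torsion modules, its $\mu$-invariant is $\mu_G(Z)$.

Let $G_j$ be the lower $p$-series of an open normal uniform subgroup of $G$. Let $F_j$ be the fixed field of $G_j$ and $n_j=[F_j:K]$. Every finitely generated module $Y$ killed by a power of $p$ satisfies
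$$\ell(Y_{G_j})=\mu_G(Y)\,n_j+o(n_j)$$
(\cite{Pe}, Thm. 2.1). Apply this to $Z$, and use Prop. \ref{control} for $A$ and $A_0$ together with $s_{F_j}=o(n_j)$. We get
$$\ell(\Sel_\psi(F_j))=\mu_G(Z)\,n_j+o(n_j).$$
Applying it to $X(A_0^t/K_\infty)/p$ gives $\rk\cS(A_0^t/F_j)=o(n_j)$. Hence
$$\ell(\Sel_{\psi^t}(F_j))\le e\cdot\rk\cS(A^t_0/F_j)+O(1)=o(n_j).$$
Now Prop. \ref{cassels} yields $\mu_G(Z)=h(A)-h(A_0)$.

\smallskip
\emph{Step 3. Proof of $(ii)$.}

If two abelian varieties are isogenous, their modules $X/X(p)$ embed into each other. So (\ref{MHG}) depends only on the isogeny class. By Cor. \ref{nakayama} $(i)$, $(\dagger)$ therefore implies (\ref{MHG}), and does so for every admissible extension. Conversely, if (\ref{MHG}) holds for $A$, it holds for $A_0$. By Step 1 and Prop. \ref{finite}, $X(A_0/K_{ar})$ is then finitely generated over $\Zp$.

\smallskip
\emph{Step 4. Existence of $K_\infty$.}

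The group $\Gal(K^v/K)$ is free pro-$p$, because $H^2(C-\{v\},\Fp)=0$. Let $P\to\Gal(K_1K_{ar}/K)$ be a surjection from a free pro-$p$ group of the smallest possible rank. It is an isomorphism on Frattini quotients. Hence the projection $\Gal(K^v/K)\to\Gal(K_1K_{ar}/K)$ lifts to a surjection onto $P$. Let $R$ be the kernel of $P\to\Gal(K_1/K)$ and put
$$G=P/[R,R].$$
This quotient defines an extension $K_\infty\subset K^v$ containing $K_1K_{ar}$. The group $\Gal(K_\infty/K_1)=R/[R,R]$ is isomorphic to $\mathbb Z_p^d$ for some $d$, so $G$ is a $p$-adic Lie group.

It remains to see that $G$ has no element of order $p$. Such an element would be the image of some $u\in P-R$ with $u^p\in R$. The group $R'=\langle R,u\rangle$ is free, and $u$ lies outside its Frattini subgroup. So $u$ has infinite order in $R'/[R',R']$, and a fortiori in $G$. \hfill$\square$

\subsection{Proof of Cor. \ref{cor}}

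Part $(i)$ follows from Steps 3 and 4. For $(ii)$, take $K_\infty$ as in Step 4. By Step 1, $X(A_0/K_\infty)/p$ is killed by a non zero element
$$\theta\in\Fp[[\Gal(K_\infty/K_1)]]=\Fp[[T_1,\dots,T_d]].$$
For integers $0=m_1<\dots<m_d$, the substitution $T_i\mapsto T^{p^{m_i}}$ is induced by a surjection $\mathbb Z_p^d\to\Zp$. Let $L/K_1$ be the corresponding extension. Among the monomials of $\theta$, take the one with least exponent of $T_d$, then of $T_{d-1}$, and so on. If the $m_i$ increase fast enough, it alone has the least degree after substitution. The image of $\theta$ is then non zero. So the coinvariants of $X(A_0/K_\infty)/p$ under $\Gal(K_\infty/L)$ form a finitely generated torsion $\Fp[[T]]$-module, which is finite. By the first assertion of Prop. \ref{control}, $X(A_0/L)/p$ is finite. \hfill$\square$

\subsection{The Legendre curve}

We prove Thm. \ref{examples} $(i)$. The curve is not isotrivial, hence ordinary. By Thm. \ref{main} it suffices to show that $(\dagger)$ fails.

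Put $d=p+1$. By \cite{Ul}, the bad fibres are of type $I_{2d}$ at $0$ and $\infty$ and of type $I_2$ at the $d$-th roots of unity, and the $L$-function is $(1-p^{2-2s})^{d-2}$. Thus the minimal discriminant has degree $6d$ over $k$, and all Frobenius slopes are $1$.

Let $A'$ be isogenous to $A$. An isogeny is composed of isogenies of degree prime to $p$, Frobenius maps and their duals. Those of the first kind preserve $\deg\Delta$ and the $p$-part of each $\mathrm{ord}_w\Delta$. The others multiply both by $p^{\pm1}$. Looking at a fibre of type $I_2$, we find $\deg\Delta(A')=6dp^i$ with $i\ge0$.

For a non isotrivial semistable elliptic curve over $k(t)$, the $\mu$-invariant over $K_{ar}$ is
$$[k:\Fp]\Big(\frac{\deg\Delta}{12}-1-\sum_{\lambda<1}(1-\lambda)\Big),$$
where $\lambda$ runs through the slopes of the $L$-function (\cite{LLSTT}, \S\S4, 5). For $A'$ this is at least $2(d/2-1)=p-1>0$. \hfill$\square$

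\subsection{An everywhere unramified extension}

We prove Thm. \ref{examples} $(ii)$. Let $f>0$ be the $p$-rank of $C$, and let $H\simeq\mathbb Z_p^f$ be the maximal abelian pro-$p$ quotient of $\pi_1(C_{\bar k})$. Assume that $k$ is so large that $C(k)\neq\emptyset$ and that $\Gal(\bar k/k)$ acts trivially on $H/p$. Its action on $H$ then factors through $\Gamma=\Gal(K_{ar}/K)$. So $G=H\rtimes\Gamma$ is a torsion free quotient of $\pi_1(C)$. It defines an everywhere unramified admissible extension $K_\infty$, and $\Sigma$ is empty.

The group scheme $A[p]$ is an extension of $\alpha_p$ by $\alpha_p$. For $F/K$ finite we have $\Sel_p(A/F)=H^1(C_F,A[p])$ and $H^0(C_F,\alpha_p)=0$. Let $a_F$ be the dimension, over the constant field $k_F$, of the kernel of Frobenius on $H^1(C_F,\mathcal O)$. This kernel is $H^1(C_F,\alpha_p)$, whence
\begin{equation}\label{anumber}
[k_F:\Fp]\,a_F\le\ell(\Sel_p(A/F))\le2\,[k_F:\Fp]\,a_F .
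\end{equation}
Since $C$ is not ordinary, the first inequality for $F=Kk_m$ and Prop. \ref{control} show that $X(A/K_{ar})$ is not finitely generated over $\Zp$. As $A\simeq A^t$, by Prop. \ref{finite} it suffices to prove that $X(A/K_\infty)/p$ is torsion over $\Omega$.

Let $F_n$ be the fixed field of $p^nH\rtimes\Gamma$. It has degree $p^{nf}$ and constant field $k$. By (\ref{anumber}) and Cor. \ref{nakayama} $(ii)$, the next lemma ends the proof.

\begin{lem}
$a_{F_n}=O(p^{n(f-1)})$.
\end{lem}
\begin{proof}
We work over $\bar k$. Let $C'$ be the Frobenius twist of $C$ and $\mathcal E=\mathrm{Fr}_*\mathcal O_C/\mathcal O_{C'}$ the bundle of locally exact differentials. Let $J=\Pic^0(C')$, and let $\mathcal P$ be a Poincar\'e bundle on $C'\times J$. Let $J_n\simeq\mu_{p^n}^f$ be the multiplicative part of $J[p^n]$, which is the Cartier dual of $H/p^n$. The direct image of the structure sheaf of the $H/p^n$-cover of $C'$ is the direct image of $\mathcal P|_{C'\times J_n}$. The formation of $\mathcal E$ commutes with \'etale base change, so
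$$a_{F_n}=\dim H^0(C'\times J_n,\mathcal E\otimes\mathcal P).$$

We have $\chi(\mathcal E)=0$. Hence near the origin of $J$ the cohomology of $\mathcal E\otimes\mathcal P$ is computed by a square matrix $\Xi$, compatibly with base change. By Raynaud's theorem (\cite{Ra}, Thm. 4.1.1), $H^0(C',\mathcal E\otimes L)=0$ for a general $L\in J$. That is, $\det\Xi\neq0$.

The schematic closure of $\bigcup_n J_n$ is a subgroup scheme of positive dimension. Since $J$ is simple, it is $J$. So $\det\Xi$ has non zero image in
$$\varprojlim_n\mathcal O(J_n)=\bar k[[T_1,\dots,T_f]].$$
The cokernel $Q$ of $\Xi$ over this ring therefore has dimension at most $f-1$. Over $\mathcal O(J_n)$ the kernel and the cokernel of $\Xi$ have the same length. We conclude that
$$a_{F_n}=\dim_{\bar k}Q/(T_1^{p^n},\dots,T_f^{p^n})Q=O(p^{n(f-1)}).\qedhere$$
\end{proof}

\begin{thebibliography}{CFKSV}
\bibitem[AP]{AP} J. Achter, R. Pries, \emph{Monodromy of the $p$-rank strata of the moduli space of curves}, Int. Math. Res. Not. (2008).
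\bibitem[AB]{AB} K. Ardakov, K. Brown, \emph{Primeness, semiprimeness and localisation in Iwasawa algebras}, Trans. Amer. Math. Soc. 359 (2007).
\bibitem[AM]{AM} M. Artin, J. Milne, \emph{Duality in the flat cohomology of curves}, Invent. Math. 35 (1976).
\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein, P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).
\bibitem[Ca]{Ca} J. W. S. Cassels, \emph{Arithmetic on curves of genus 1, VIII}, J. reine angew. Math. 217 (1965).
\bibitem[Ce]{Ce} K. \v Cesnavi\v cius, \emph{Selmer groups as flat cohomology groups}, J. Ramanujan Math. Soc. 31 (2016).
\bibitem[CFKSV]{CFKSV} J. Coates, T. Fukaya, K. Kato, R. Sujatha, O. Venjakob, \emph{The $GL_2$ main conjecture for elliptic curves without complex multiplication}, Publ. Math. IH\'ES 101 (2005).
\bibitem[DH]{DH} C. Demarche, D. Harari, \emph{Artin--Mazur--Milne duality for fppf cohomology}, Algebra Number Theory 13 (2019).
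\bibitem[DKLL]{DKLL} L.-T. Deng, Y. Kezuka, Y.-X. Li, M. F. Lim, \emph{Non-commutative Iwasawa theory of abelian varieties over global function fields}, arXiv:2405.20963.
\bibitem[DDMS]{DDMS} J. Dixon, M. du Sautoy, A. Mann, D. Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge, 1999.
\bibitem[GRS]{GRS} S. Ghosh, J. Ray, T. Suzuki, \emph{On $\mu$-invariants and isogenies for abelian varieties over function fields}, arXiv:2407.21431.
\bibitem[GA]{GA} C. Gonz\'alez-Avil\'es, \emph{Arithmetic duality theorems for 1-motives over function fields}, J. reine angew. Math. 632 (2009).
\bibitem[Gr]{Gr} R. Greenberg, \emph{Iwasawa theory for elliptic curves}, Lecture Notes in Math. 1716 (1999).
\bibitem[HM]{HM} Y. Hachimori, K. Matsuno, \emph{On finite $\Lambda$-submodules of Selmer groups of elliptic curves}, Proc. Amer. Math. Soc. 128 (2000).
\bibitem[LLSTT]{LLSTT} K.-F. Lai, I. Longhi, T. Suzuki, K.-S. Tan, F. Trihan, \emph{On the $\mu$-invariants of abelian varieties over function fields of positive characteristic}, Algebra Number Theory 15 (2021).
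\bibitem[MR]{MR} B. Mazur, K. Rubin, \emph{Diophantine stability}, Amer. J. Math. 140 (2018).
\bibitem[Mi]{Mi} J. Milne, \emph{Arithmetic duality theorems}, 2nd ed., 2006.
\bibitem[MB]{MB} L. Moret-Bailly, \emph{Pinceaux de vari\'et\'es ab\'eliennes}, Ast\'erisque 129 (1985).
\bibitem[Ne]{Ne} J. Nekov\'a\v r, \emph{Selmer complexes}, Ast\'erisque 310 (2006).
\bibitem[OT]{OT} T. Ochiai, F. Trihan, \emph{On the Selmer groups of abelian varieties over function fields of characteristic $p>0$}, Math. Proc. Cambridge Philos. Soc. 146 (2009).
\bibitem[OS]{OS} O. Overkamp, T. Suzuki, \emph{Chai's conjectures on base change conductors}, arXiv:2310.01289.
\bibitem[Pe]{Pe} G. Perbet, \emph{Sur les invariants d'Iwasawa dans les extensions de Lie $p$-adiques}, Algebra Number Theory 5 (2011).
\bibitem[Ra]{Ra} M. Raynaud, \emph{Sections des fibr\'es vectoriels sur une courbe}, Bull. Soc. Math. France 110 (1982).
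\bibitem[Se]{Se} J.-P. Serre, \emph{Local fields}, Springer, 1979.
\bibitem[Su]{Su} T. Suzuki, \emph{Duality invariance of Faltings heights, Hodge line bundles and global periods}, arXiv:2504.04993.
\bibitem[TTT1]{TTT1} K.-S. Tan, F. Trihan, K.-W. Tsoi, \emph{The $\mu$-invariant change for abelian varieties over finite $p$-extensions of global fields}, arXiv:2301.09073.
\bibitem[TTT2]{TTT2} K.-S. Tan, F. Trihan, K.-W. Tsoi, \emph{Iwasawa Main Conjecture for ordinary semistable elliptic curves over global function fields}, arXiv:2603.11615.
\bibitem[TV]{TV} F. Trihan, D. Vauclair, \emph{On the non commutative Iwasawa Main Conjecture for abelian varieties over function fields}, arXiv preprint (2017).
\bibitem[Ul]{Ul} D. Ulmer, \emph{Explicit points on the Legendre curve}, J. Number Theory 136 (2014).
\end{thebibliography}

\end{document}
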